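\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,cite}

\newcommand{\pch}{\chi_{\rho}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{\bf Inapproximability of the packing chromatic number on trees of bounded degree or bounded pathwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Lidick\'y, Masa\v{r}\'{\i}k and Pfender [Notes on complexity of packing coloring, Inform.\ Process.\ Lett.~137 (2018) 6--10] asked whether the packing chromatic number can be computed in polynomial time on graphs of bounded pathwidth. We prove that, for every $\varepsilon>0$, it is NP-hard even to approximate it within a factor of $n^{1-\varepsilon}$ on $n$-vertex trees of pathwidth at most $5$. We prove the same for trees of maximum degree $4$. The exponent and the bound on the degree are best possible.
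\end{abstract}

\noindent {\bf Key words:} packing coloring, tree, maximum degree, pathwidth, hardness of approximation.

\medskip\noindent
{\bf AMS Subj.\ Class:} 05C15, 05C05, 05C12, 68Q17

\bigskip

A {\em packing coloring} of a graph $G$ assigns positive integers, called colors, to its vertices so that distinct vertices with the same color $c$ are at distance more than $c$. If no color exceeds $k$, we speak of a {\em $k$-packing coloring}, and the least $k$ for which one exists is the {\em packing chromatic number} $\pch(G)$. We also consider packing colorings of subsets of $V(G)$, with distances still measured in $G$. In a rooted tree, the {\em depth} of a vertex is its distance from the root, and the depth of the tree is the largest depth of a vertex. A {\em thread} is a path whose inner vertices have degree $2$. A graph has {\em pathwidth} at most $p$ if there is a sequence of sets ({\em bags}) of at most $p+1$ vertices such that every edge lies in a bag and the bags containing any given vertex form a nonempty interval. We will use the standard fact that deleting the vertices of a path from a tree lowers its pathwidth by at most $1$. We write $\N=\{0,1,2,\ldots\}$, and all intervals consist of integers.

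Packing colorings originate in the work of Goddard et al.~\cite{goddard} on frequency assignment; see~\cite{survey} for a survey. Sloper~\cite{sloper} showed that $7$ colors suffice for all trees of maximum degree $3$, while no number of colors suffices for all trees of maximum degree $4$. Solving a problem from~\cite{goddard}, Fiala and Golovach~\cite{fg} proved that it is NP-complete to decide whether $\pch(T)\le k$ for a given tree $T$ and a given $k$. Their trees have unbounded degree. They also showed that for each fixed $k$ the problem is polynomial on graphs of bounded treewidth. Kim, Lidick\'y, Masa\v{r}\'{\i}k and Pfender~\cite{klmp} gave an inapproximability factor of $n^{1/2-\varepsilon}$ for chordal graphs, assuming ${\rm NP}\ne{\rm ZPP}$. They asked whether computing $\pch$ is in FPT, or at least in XP, when parameterized by pathwidth~\cite[Question~3]{klmp}. To our knowledge, a constant-factor approximation for trees has not been ruled out, and even the complexity of the exact problem on trees of bounded degree has been open.

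We show that it is NP-hard to distinguish $n$-vertex trees with $\pch\le n^{\varepsilon}$ from those with $\pch\ge n^{1-\varepsilon}$, both for trees of maximum degree $4$ and for trees of pathwidth at most $5$. In particular, the question from~\cite{klmp} has a negative answer unless ${\rm P}={\rm NP}$. The difficulty with bounded degree is that we have no description of the optimal colorings of large ternary trees. We get around it by a dichotomy for repeated doubling: the number of vertices that cannot receive small colors either stays bounded forever, or grows exponentially after a bounded number of steps. Adding leaves one at a time until the first behavior changes into the second gives gadgets that react to the loss of a single color.

We first specify two gadgets and construct them in each of the two classes of trees. Then we give a reduction that serves both classes. The following lemma allows us to disregard long threads.

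\begin{lemma}\label{lem:thread}
Suppose that a set of vertices of a tree has a packing coloring. Consider edge-disjoint threads of length at least $20$ whose inner vertices are uncolored and whose ends have colors at least $3$. Then the coloring extends to the inner vertices of these threads, using on them only colors at most $4$.
\end{lemma}

\begin{proof}
Every integer at least $12$ is a sum of fours and fives. Hence for each $\ell\ge20$ there is a word of length $\ell$ made of the blocks $1213$ and $12413$ whose first and last blocks are $1213$. Delete its last letter and write the rest on the inner vertices of a thread of length $\ell$. These vertices do not conflict with each other. A new vertex of color $c$ is at distance at least $c$ from both ends of its thread, and at distance more than $c$ if $c\ge 3$. So it conflicts neither with the ends nor with any vertex outside the thread.
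\end{proof}

Let $f,R,s$ be integers with $2f\le R\le f^3/3$ and $0\le s\le f$. The parameter $f$ is the precision with which we control distances. Call a packing coloring in a rooted tree {\em standard} if the root has color $3$ and no color exceeds $2R+f$.

An {\em $(R,s)$-counter} is a rooted tree of depth at most $R+f$, together with a set of vertices of depth at least $R$, called its {\em core}, such that the following hold.
\begin{itemize}
\item[(C1)] For every set $A$ of at most $s$ colors from $(f,2R]$, the tree has a standard coloring that avoids $A$ and uses only colors at most $4$ outside the core.
\item[(C2)] In every $f^3$-packing coloring of the tree, at most $s$ colors from $(f,2R]$ are missing from the core.
\end{itemize}
An {\em $R$-emitter} is a rooted tree of depth at most $R+f$, together with a set $X$ of vertices of depth at most $f$, called its {\em head}, and a vertex $x\in X$, such that the following hold.
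\begin{itemize}
\item[(E1)] The vertices other than $x$ have a standard coloring in which colors greater than $R+f$ occur only at depth at least $R$.
\item[(E2)] Every $f^3$-packing coloring of the tree uses a color greater than $2R$ on $X$.
\end{itemize}

\begin{lemma}\label{lem:pw}
For $f\ge 50$, an $(R,s)$-counter and an $R$-emitter can be constructed in time polynomial in $f$ so that each has pathwidth at most $3$, even after a pendant path is attached to its root.
\end{lemma}

\begin{proof}
Let $S_w$ consist of a {\em center} with $w$ children, called {\em heavy}, each of which has $f^3$ leaves as children. In our trees the center always has a parent. In an $f^3$-packing coloring no heavy vertex has color $1$, since its leaves would need distinct colors from $[2,f^3]$. The center and its parent do not both have color $1$. Thus the closed neighborhood of the center carries at least $w+1$ distinct colors greater than $1$.

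For the counter, join a root by paths of length $R+1$ to the centers of $f^3$ copies of $S_w$, where $w=2R+1-s$. The core is the union of the closed neighborhoods of the centers. Core vertices are at mutual distance at most $2R+4$, with equality for heavy vertices of different copies. To get (C1), color the leaves by $1$, and the root and the centers by $3$. Give the heavy vertices of each copy distinct colors from $[2,2R+3]\setminus(A\cup\{3\})$, and apply Lemma~\ref{lem:thread}. If (C2) fails, then the core uses at most $w$ colors from $[2,2R+3]$. So each of the $f^3$ closed neighborhoods contains a color from $[2R+4,f^3]$. These colors are pairwise distinct, which is impossible.

For the emitter, join a new root by paths of length $20$ to the root of this $(R,0)$-counter and to the center of a copy of $S_{R+41}$. Let $X$ be the closed neighborhood of that center, and let $x\in X$ be heavy. Distances between $X$ and the core are at most $R+43$, with equality for two heavy vertices. For (E1), color the counter as above, the new root and center by $3$, and the new leaves by $1$. Give the heavy vertices of $X\setminus\{x\}$ the colors of $[2,R+42]\setminus\{3\}$, and apply Lemma~\ref{lem:thread}. In any $f^3$-packing coloring, $X$ carries $R+42$ distinct colors greater than $1$, so one of them is at least $R+43$. This color is missing from the core, and by (C2) it exceeds $2R$. This proves (E2).

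A copy of $S_w$ with a pendant path at its center has pathwidth at most $2$, because deleting that path, including the center, leaves stars. From either gadget with a pendant path at its root we can delete one path so that only such trees remain.
\end{proof}

We turn to maximum degree $4$. Let $T_h$ be the rooted tree in which all leaves have depth $h$ and every other vertex has three children. We need a quantitative form of Sloper's result, which we obtain by a density count of the kind used in~\cite{fkl}.

\begin{lemma}\label{lem:ternary}
For all sufficiently large $r$ we have $\pch(T_{5r})\ge 3^r/300$.
\end{lemma}

\begin{proof}
For $S\subseteq V(T_{5r})$, let $\alpha_d$ be the proportion of the vertices of depth $d$ that belong to $S$, and put $\omega(S)=\alpha_{2r}+\cdots+\alpha_{3r-1}$. Suppose that $1\le c\le 2r$ and that the vertices of $S$ are at mutual distance more than $c$. For a vertex $v$ with depth in $[r,4r]$, let $K(v)$ consist of the vertices within distance $\lfloor c/2\rfloor$ of $v$ and, if $c$ is odd, also of those within distance $\lfloor c/2\rfloor$ of the parent of $v$. Then $|K(v)\cap S|\le1$ and $|K(v)|=\beta_c$, where
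$$\beta_{2j}=2\cdot3^j-1,\qquad \beta_{2j+1}=3^{j+1}-1.$$
The set $K(v)$ meets $c+1$ consecutive depths, and the number of its vertices at a given depth relative to $v$ does not depend on $v$.

Average the inequality $|K(v)\cap S|\le 1$ over all $v$ of depth $d$. By symmetry, any two vertices of equal depth are counted equally often. Now sum over the $r+c$ values of $d$ for which $K(v)$ meets a depth in $[2r,3r-1]$; all of them lie in $[r,4r]$. This gives $\beta_c\,\omega(S)\le r+c$.

Take a $k$-packing coloring. Apply this bound to each color class, using the value $c=2r$ for the colors greater than $2r$. We obtain
$$r\le\sum_{c\ge1}\frac{r+c}{\beta_c}+k\cdot\frac{3r}{3^r}.$$
Since $\beta_{c+2}\ge3\beta_c$, the series $\sum c/\beta_c$ converges, and
$$\sum_{c\ge 1}\frac1{\beta_c}\le\frac12+\frac15+\frac18+\frac32\Big(\frac1{17}+\frac1{26}\Big)<0.98.$$
Hence $3rk/3^r\ge r/100$ when $r$ is large.
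\end{proof}

Let $U$ be obtained from $T_{5r}$ by attaching a path of length $3$ to its root. We call this path on four vertices the {\em stem}, and root $U$ at its free end. The depth of $U$ is $\lambda-1$, where $\lambda=5r+4$. By Lemma~\ref{lem:ternary} we can fix $r$, once and for all, so that $\lambda\ge20$ and $\pch(U)\ge6\lambda$. A {\em unit} is a subtree of $U$ that contains the stem.

Next we define rooted trees called {\em clusters}. A unit is a cluster of {\em height} $0$. The {\em join} of two clusters of height $H$ is formed by connecting a new root to their roots by paths of length $\lambda$, and it has height $H+\lambda$. A {\em stretch} of a cluster of height $H$ is formed by connecting a new root to its root by a path of length $\ell\ge\lambda$, and it has height $H+\ell$. Clusters have maximum degree at most $4$. The {\em core} of a cluster consists of the vertices of its units, and the {\em level} of a core vertex is its depth within its unit.

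A packing coloring of the core can be {\em completed} to the whole cluster as follows. Each stem has a vertex of color at least $3$; choose one and uncolor the stem vertices above it. Give color $3$ to all roots created by joins and stretches, and apply Lemma~\ref{lem:thread}. All colors assigned in this process are at most $4$.

A color is {\em short} for a cluster of height $H$ if it is less than $2H+2\lambda$. Any other color can occur only once on the core. A {\em restriction} is a collection of rules of the form ``color $c$ is forbidden on level $i$''. The {\em profile} of a cluster $C$ under a restriction is the set of all $p=(p_0,\ldots,p_{\lambda-1})\in\N^\lambda$ with the following property: some subset of the core has a packing coloring by short colors that obeys the restriction and, for each $i$, leaves at most $p_i$ vertices of level $i$ uncolored. The profile under the empty restriction is denoted by $P(C)$.

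Every profile is a nonempty {\em up-set}, that is, it is closed under increasing coordinates. Write $|p|=\sum p_i$, and for a nonempty up-set $P\subseteq\N^\lambda$ put
$$\mu(P)=\min_{p\in P}|p|,\qquad P^{+d}=\{p\in\N^\lambda:\ p+y\in P\text{ for some }y\in\N^\lambda\text{ with }|y|\le d\}.$$
If the profile is $P$, then every packing coloring of the core that obeys the restriction uses at least $\mu(P)$ distinct colors that are not short.

Let us see how the two operations act on profiles. We call a color {\em new} if it becomes short in the operation. In a stretch, each new color can be given to one arbitrary core vertex on a permitted level. In particular, if $d$ new colors are permitted on all levels and the others on none, then the profile changes from $P$ to $P^{+d}$.

In a join of clusters of height $H$, vertices of levels $i$ and $i'$ in different halves are at distance $2H+2\lambda+i+i'$. So the old short colors cause no conflict between the halves. The new colors are $2H+2\lambda+e$ with $0\le e<2\lambda$. Such a color can be used at most once in each half, and it can be used in both, on levels $i$ and $i'$, exactly when $i+i'>e$. Consider all ways of choosing, for each new color and each half, at most one level subject to this rule. Each way gives a pair $(y,y')$ of vectors that count how often each level is chosen in the two halves. The set $Y$ of these pairs depends only on $\lambda$. If the restriction involves only old short colors and the halves have profiles $P$ and $P'$, then the join has profile
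$$\Phi(P,P')=\{p+p':\ p,p'\in\N^\lambda,\ p+y\in P\text{ and }p'+y'\in P'\text{ for some }(y,y')\in Y\}.$$
(If a chosen level has no uncolored vertex left, that use of the color is omitted.)

A profile of a cluster on $n$ vertices has at most $(n+1)^\lambda$ minimal elements, and $\lambda$ is a constant. So these rules compute profiles in polynomial time, where in a stretch the new colors are handled one at a time.

The formula for $\Phi$ makes sense for arbitrary nonempty up-sets. Put $P^{(0)}=P$ and $P^{(j+1)}=\Phi(P^{(j)},P^{(j)})$. Since $|y|,|y'|\le2\lambda$ for $(y,y')\in Y$, we have
\begin{equation}\label{eq:double}
\mu(P^{(j+1)})-4\lambda\ \ge\ 2\big(\mu(P^{(j)})-4\lambda\big).
\end{equation}
This is a form of the doubling argument of Bre\v{s}ar and Ferme~\cite{bf}, in which two copies of a graph are linked with so small an increase in diameter that they cannot share their large colors. We call $P$ {\em tame} if $\mu(P^{(j)})\le4\lambda$ for all $j$. As $\Phi$ is monotone, an up-set that contains a tame one is tame.

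\begin{lemma}\label{lem:tame}
There is a constant $j_0$ such that every nonempty up-set $P\subseteq\N^\lambda$ that is not tame satisfies $\mu(P^{(j_0+g)})\ge4\lambda+2^g$ for all $g\ge0$.
\end{lemma}

\begin{proof}
Let $j(P)$ be the least $j$ with $\mu(P^{(j)})>4\lambda$. By~\eqref{eq:double} it suffices to show that $j(P)$ is bounded over all $P$ that are not tame. Suppose that $j(P_1)<j(P_2)<\cdots$. By monotonicity, no $P_k$ is contained in an earlier term of this sequence. Ramsey's theorem then gives either an infinite strictly increasing chain or an infinite antichain of up-sets. The chain is impossible, since by Dickson's lemma its union has finitely many minimal elements. The antichain is impossible by the theorem of Maclagan~\cite[Theorem~1.2]{maclagan} that the up-sets of $\N^\lambda$, ordered by inclusion, contain no infinite antichain.
\end{proof}

In particular, $P$ is tame if and only if $\mu(P^{(j_0)})\le4\lambda$. Thus tameness of a profile can be tested in polynomial time.

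\begin{lemma}\label{lem:deg}
For all sufficiently large $f$, an $(R,s)$-counter and an $R$-emitter of maximum degree at most $4$ can be constructed in time polynomial in $f$.
\end{lemma}

\begin{proof}
Put $g=\lceil\log_2(2f^3)\rceil$ and $J=j_0+g$, and let $f$ be so large that $2\lambda(J+g+4)\le f$. Starting with $2^g$ units, $g$ rounds of joins produce a cluster of height $g\lambda$. Let $B_0,B_1,\ldots,B_N$ be such clusters, where all units of $B_0$ are stems, all units of $B_N$ are equal to $U$, and $B_{k+1}$ arises from $B_k$ by adding a leaf to one unit. Coloring each stem by $1,2,1,3$ shows that $P(B_0)=\N^\lambda$. From $\pch(U)\ge6\lambda$ we get $\mu(P(U))\ge4\lambda+1$, so~\eqref{eq:double} gives
\begin{equation}\label{eq:full}
\mu(P(B_N))\ge4\lambda+2f^3.
\end{equation}

{\bf The counter.} Stretching $B_k$ to height $R$ creates $d=2R-2g\lambda$ new colors, which include all of $(f,2R]$. The up-set $P(B_k)^{+(d-s)}$ is tame for $k=0$, and by~\eqref{eq:full} it is not tame for $k=N$. Find $k$ such that it is tame for $k$ but not for $k+1$. Leaving the added leaf uncolored shows that $P(B_k)\subseteq P(B_{k+1})^{+1}$. Therefore
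\begin{equation}\label{eq:sharp}
P(B_k)^{+(d-s)}\text{ is tame, and }P(B_k)^{+(d-s-1)}\text{ is not.}
\end{equation}
Let $D$ be the stretch of $B_k$ of height $R$, and let $C$ arise from $2^J$ copies of $D$ by $J$ rounds of joins. Its size is polynomial in $f$, its depth is at most $R+f$, and its core vertices have depth at least $R$.

Consider any restriction on colors from $(f,2R]$, and let $P$ be the resulting profile of $D$. Then $C$ has profile $P^{(J)}$, which has two consequences.
\begin{itemize}
\item[(a)] If $P$ is tame, then the core of $C$ has a $(2R+f)$-packing coloring that obeys the restriction. Indeed, short colors cover all but at most $4\lambda$ of its vertices, and we give these the next $4\lambda$ colors. All colors are less than $2(R+J\lambda)+6\lambda\le2R+f$.
\item[(b)] If $P$ is not tame, then no $f^3$-packing coloring of $C$ obeys the restriction, since $\mu(P^{(J)})>f^3$ by Lemma~\ref{lem:tame}.
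\end{itemize}
By~\eqref{eq:sharp}, forbidding at most $s$ colors on all levels leads to (a), and completing the coloring proves (C1). Forbidding $s+1$ colors on all levels leads to (b), which proves (C2).

{\bf The emitter.} Let $C$ and $D$ be the trees just constructed for $s=0$. Connect a new root by paths of length $\lambda$ to the roots of $C$ and of $B_l$, with $l$ to be chosen. The head $X$ is the core of $B_l$. The required bounds on depths hold by the choice of $f$. A vertex of level $i$ in $X$ and a core vertex of level $i'$ in $C$ are at distance $\delta+i+i'$, where
$$\delta=R+(J+g+2)\lambda,\qquad \delta+2\lambda\le R+f\le 2R.$$
Consider a packing coloring of $X$ with colors less than $\delta+2\lambda$. It is compatible with a coloring of the core of $C$ exactly when the latter obeys the following restriction: color $c$ is forbidden on level $i'$ whenever $c$ occurs on a level $i$ of $X$ with $\delta+i+i'\le c$. Call such a coloring of $X$ {\em harmless} if the profile of $D$ under this restriction is tame.

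The core of $B_0$ has a harmless coloring, because colors $1,2,3$ impose no restriction. By~\eqref{eq:full}, the core of $B_N$ has none. Choose $l$ so that the core of $B_{l-1}$ has a harmless coloring and the core of $B_l$ does not, and let $x$ be the leaf added to $B_{l-1}$.

Such an $l$ can be found in polynomial time. Only the $2\lambda$ colors in $[\delta,\delta+2\lambda)$ affect the restriction, and each occurs at most once on $X$. So we try the constantly many ways of assigning at most one level to each of them. If $y$ counts the assigned levels, we check whether $y\in P(B_l)^{+(\delta-2g\lambda-2\lambda)}$, which means that the colors below $\delta$ suffice for the remaining vertices. We also check whether the resulting profile of $D$ is tame. A harmless coloring exists if and only if some assignment passes both checks.

To prove (E1), give $X\setminus\{x\}$ a harmless coloring and color the core of $C$ by (a). Give the new root color $3$, and complete the coloring on all threads as for a cluster. Colors greater than $R+f$ then occur only on the core of $C$. To prove (E2), suppose that an $f^3$-packing coloring uses no color greater than $2R$ on $X$. A color from $[\delta+2\lambda,2R]$ on $X$ would be missing from the core of $C$, contrary to (C2). So all colors on $X$ are less than $\delta+2\lambda$. The coloring of $X$ is not harmless, and this contradicts (b).
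\end{proof}

We are ready to describe the reduction. An instance of {\sc Numerical Matching with Target Sums} consists of positive integers $a_j,b_j,t_j$ for $j\in[1,m]$. It is {\em solvable} if there are permutations $\sigma,\tau$ such that $a_j+b_{\sigma(j)}=t_{\tau(j)}$ for all $j$. Deciding solvability is NP-complete even when the numbers are written in unary~\cite[problem SP17]{gj}. We may assume that $\sum a_j+\sum b_j=\sum t_j$.

Let $M$ be the maximum of $m$ and all the given numbers, and let $q$ be a positive integer. Put
$$f=80M+20q+f_0,\qquad F=20f,\qquad W=MF,$$
where the constant $f_0$ is large enough for Lemmas~\ref{lem:pw} and~\ref{lem:deg}. Note that $20f\le W\le f^2/4$.

The construction has two versions. In the first, the gadgets come from Lemma~\ref{lem:deg}, and a {\em connector with $k$ ends} is obtained from a rooted binary tree with $k$ leaves, all of depth $\lceil\log_2k\rceil$, by replacing each edge with a path of length $20$. In the second, the gadgets come from Lemma~\ref{lem:pw}, and the connector is obtained in the same way from the star $K_{1,k}$. In both versions the ends are the $k$ leaves.

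Take a connector with $m+2M+1$ ends and the gadgets listed in Table~\ref{tab}. Join each end by a path to the root of a different gadget, choosing the length so that this root gets the depth given in the table. Call the resulting rooted tree $G$. The connector has depth at most $f$, so all these paths have length at least $2f$, and those leading to emitters have length at least $9W$. Denote the head of $E_j$ by $X_j$ and its special vertex by $x_j$.

\begin{table}[ht]
\centering
\caption{The gadgets of the tree $G$}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline gadget & $R$ & $s$ & depth of its root\\
\hline emitter $E_j$, $j\in[1,m]$ & $12W$ & & $9W+a_jF$\\
\hline counter $C_\theta$, $\theta\in[1,M]$ & $12W+\theta F/2$ & $|\{i:t_i\le\theta\}|$ & $3f$\\
\hline counter $C'_\theta$, $\theta\in[1,M+1]$ & $14W$ & $|\{i:b_i\ge\theta\}|$ & $W+(\theta-1)F-2f$\\
\hline
\end{tabular}
\end{table}

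Finally, take a connector with $2^q$ ends, which also has depth at most $f$. Join each end by a path of length $7W/2$ to the root of its own copy of $G$. The resulting tree is $T$. In the first version $T$ has maximum degree at most $4$. In the second version $G$ with a pendant path at its root has pathwidth at most $4$ by Lemma~\ref{lem:pw}, so $T$ has pathwidth at most $5$.

We record four facts about distances.
\begin{itemize}
\item[(D1)] In $G$, every head vertex is within distance $24W$ of every other head vertex and of every core vertex of each $C_\theta$.
\item[(D2)] In $G$, all distances between $X_j$ and the core of $C'_\theta$ lie in $[Z_{j,\theta}-4f,\,Z_{j,\theta}]$, where $Z_{j,\theta}=24W+(a_j+\theta-1)F$.
\item[(D3)] In $T$, any two head vertices are within distance $28W$.
\item[(D4)] $\diam(T)\le52W<f^3$.
\end{itemize}
Indeed, in $G$ the heads have depth at most $10W+f$ and the counters $C_\theta$ lie at depth at most $25W/2+4f$, which gives (D1). In (D2) the two depths have sum in $[Z_{j,\theta}-2f,Z_{j,\theta}]$, and the last common ancestor has depth at most $f$. In $T$ the heads have depth at most $27W/2+2f$ and all vertices have depth at most $51W/2+2f$, which gives (D3) and (D4).

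\begin{lemma}\label{lem:yes}
If the instance is solvable, then $\pch(T)\le8f^2$.
\end{lemma}

\begin{proof}
Given a solution, put $z_j=t_{\tau(j)}$ and
$$c_j=24W+z_jF-F/2+j.$$
These colors are distinct and lie in $(24W+f,25W]$. We color all copies of $G$ alike. Color $E_j$ by (E1) and give $x_j$ the color $c_j$. Color $C_\theta$ by (C1) with $A=\{c_j:z_j\le\theta\}$, and $C'_\theta$ by (C1) with $A=\{c_j:z_j-a_j\ge\theta\}$. In each case $A$ consists of exactly $s$ colors from $(f,2R]$.

Every colored vertex other than the $x_j$, say of color $c$, is at distance more than $c/2$ from the connector of $G$. In a counter this holds because either $c\le4$, or $c\le2R+f$ and the distance is at least $R+2f$. In an emitter the same argument applies when $c>R+f$, and otherwise $c/2<9W$. So no two of these vertices in different gadgets are in conflict.

Now consider $x_j$ within its copy of $G$. No other vertex of an emitter has color $c_j$. Nor does $c_j$ occur in $C_\theta$: it is avoided if $z_j\le\theta$, and it exceeds $24W+\theta F+f$ otherwise. If $c_j$ occurs in $C'_\theta$, then it occurs on the core, and $z_j\le a_j+\theta-1$. In that case $c_j\le Z_{j,\theta}-9f$, so by (D2) there is no conflict.

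The vertex $x_j$ is at distance more than $25W/2\ge c_j/2$ from the connector with $2^q$ ends. Hence every colored vertex is at distance more than half its color from this connector, and different copies of $G$ are not in conflict. Give color $3$ to the vertices of all connectors that were present before subdividing, and apply Lemma~\ref{lem:thread}. No color exceeds $28W+f\le8f^2$.
\end{proof}

\begin{lemma}\label{lem:no}
If $\pch(T)<2^q$, then the instance is solvable.
\end{lemma}

\begin{proof}
Fix a packing coloring of $T$ with fewer than $2^q$ colors. Call a vertex {\em expensive} if its color exceeds $f^3$, or if it lies in a head and its color exceeds $28W$. By (D3) and (D4), expensive vertices have pairwise distinct colors. So some copy of $G$ contains none, and we work in this copy. Properties (C2) and (E2) apply to all of its gadgets.

By (E2), each $X_j$ carries a color $c_j\in(24W,28W]$. These colors are distinct by (D1). Put $z_j=\lceil(c_j-24W)/F\rceil\ge1$.

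Let $\theta\in[1,M]$. If $z_j\le\theta$, then $24W<c_j\le24W+\theta F$, and by (D1) the color $c_j$ is missing from the core of $C_\theta$. Thus (C2) gives
\begin{equation}\label{eq:t}
|\{j:z_j\le\theta\}|\le|\{i:t_i\le\theta\}|.
\end{equation}
Let $\theta\in[1,M+1]$. If $z_j-a_j\ge\theta$, then $Z_{j,\theta}<c_j\le28W$, and by (D2) the color $c_j$ is missing from the core of $C'_\theta$. Thus (C2) gives
\begin{equation}\label{eq:b}
|\{j:z_j-a_j\ge\theta\}|\le|\{i:b_i\ge\theta\}|.
\end{equation}

Since $z_j\ge1$ and $1\le b_i,t_i\le M$, both inequalities extend to all integers $\theta$. By~\eqref{eq:t}, the $k$th smallest $z_j$ is at least the $k$th smallest $t_i$, for every $k$. By~\eqref{eq:b}, the $k$th smallest $z_j-a_j$ is at most the $k$th smallest $b_i$. Consequently
$$\sum t_j\le\sum z_j\le\sum a_j+\sum b_j=\sum t_j,$$
and all these comparisons are equalities. So $(z_j)$ is a rearrangement of $(t_j)$ and $(z_j-a_j)$ is a rearrangement of $(b_j)$, which is a solution.
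\end{proof}

Our main result now follows from a suitable choice of $q$.

\begin{theorem}\label{th:main}
Let $0<\varepsilon<1/2$. It is NP-hard to distinguish $n$-vertex trees $T$ with $\pch(T)\le n^\varepsilon$ from those with $\pch(T)\ge n^{1-\varepsilon}$. This holds for trees of maximum degree at most $4$, and it holds for trees of pathwidth at most $5$.
\end{theorem}

\begin{proof}
In both versions $T$ is constructed in time polynomial in $f$ and $2^q$, and its order satisfies $2^q\le n\le2^qf^\kappa$ for an absolute constant $\kappa\ge3$. Let $q$ be the least positive integer with $2^{\varepsilon q}\ge(80M+20q+f_0)^\kappa$. For fixed $\varepsilon$, the number $2^q$ is bounded by a polynomial in $M$, so the reduction is polynomial. If the instance is solvable, then Lemma~\ref{lem:yes} gives $\pch(T)\le8f^2\le f^\kappa\le n^\varepsilon$. Otherwise Lemma~\ref{lem:no} gives $\pch(T)\ge2^q\ge n/f^\kappa\ge n^{1-\varepsilon}$.
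\end{proof}

Thus on each of the two classes it is NP-complete to decide whether $\pch(T)\le k$. Since $\varepsilon$ is arbitrary, it is also NP-hard to approximate $\pch$ within $n^{1-\varepsilon}$ for any $\varepsilon>0$, whereas a factor of $n$ is trivial. The degree cannot be lowered: trees of maximum degree $3$ satisfy $\pch\le7$ by~\cite{sloper}, so their packing chromatic number is computable in polynomial time by~\cite{fg}. The same conclusion holds when degree and pathwidth are bounded simultaneously, as the next observation shows. Its last step is the argument used for unit interval graphs in~\cite{klmp}.

\begin{proposition}
The packing chromatic number of a graph is bounded by a function of its pathwidth and its maximum degree.
\end{proposition}

\begin{proof}
Fix $\Delta$. We show by induction on $p$ that for every $a\ge1$ there is $b$ such that all graphs of pathwidth at most $p$ and maximum degree at most $\Delta$ have packing colorings with colors in $[a,b]$. For $p=0$ take $b=a$.

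Let $p\ge1$, and assume without loss of generality that the graph is connected and all bags are nonempty. A shortest path $Q$ from a vertex of the first bag to a vertex of the last bag meets every bag. By induction, the graph obtained by deleting $Q$ can be colored from an interval $[a,b']$. Keep these colors only on the vertices at distance more than $b'$ from $Q$. No conflict arises, since paths of length at most $b'$ from such vertices avoid $Q$.

Assign each remaining vertex to a nearest vertex of $Q$, its anchor. Each anchor receives at most $(\Delta+1)^{b'}$ vertices. So the remaining vertices split into $(2b'+1)(\Delta+1)^{b'}$ classes such that, within a class, the anchors are distinct and their positions on $Q$ are congruent modulo $2b'+1$. In the order along $Q$, distinct $i$th and $j$th members of a class are at distance at least $(2b'+1)|i-j|-2b'\ge|i-j|$. For every $k$, all paths have packing colorings with colors in $[k,3k+2]$, see~\cite{goddard}. We can therefore color the classes from successive disjoint intervals of this form above $b'$.
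\end{proof}

Trees of pathwidth $1$ are caterpillars, which also satisfy $\pch\le7$~\cite{goddard}. We do not know whether the bound $5$ in Theorem~\ref{th:main} can be lowered.

\begin{question}
What is the least $p$ for which the conclusion of Theorem~\ref{th:main} holds for trees of pathwidth at most $p$?
\end{question}

\end{document}
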